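\documentclass[12pt]{article}

\usepackage[margin=1in,a4paper]{geometry}
\usepackage{amssymb,amsmath,bm}

\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\tr}{tr}
\newcommand{\QT}{\mathrm{QT}}
\newcommand{\HT}{\mathrm{HT}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A simpler enumeration of quarter-turn symmetric\\
alternating-sign matrices of odd order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Razumov and Stroganov showed that the square-ice partition function of the
quarter-turn symmetric alternating-sign matrices of odd order splits into two
Pfaffian factors, and deduced the enumeration conjectured by Robbins. We give a
simpler, self-contained proof of both results. The ordinary corner recursion
determines the partition function up to one constant, and an elementary
bijection fixes this constant. The same argument identifies the two factors at
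the combinatorial point.
\end{abstract}

\section{Introduction}

A square matrix is called alternating-sign if the nonzero entries of each row
and each column read $1,-1,1,\ldots,-1,1$. A formula for the number $A(n)$ of
such matrices of order $n$ was conjectured by Mills, Robbins and Rumsey
\cite{MRR83}. It was proved by Zeilberger \cite{Zei96} and, by means of square
ice, by Kuperberg \cite{Kup96}. For the numbers $A_\HT(n)$ and $A_\QT(n)$ of
matrices invariant under a half-turn and a quarter-turn, Robbins \cite{Rob00}
conjectured that
\begin{equation}
A_\QT(4l+\eta)=A^2(l)\,A_\HT(2l+\eta),\qquad \eta=-1,0,1.
\label{robbins}
\end{equation}
Kuperberg \cite{Kup02} settled the case $\eta=0$. Razumov and Stroganov
\cite{RSQT} obtained the cases $\eta=\pm1$ from a stronger theorem, a
factorization of the partition function for all values of its parameters.

Their proof starts from the observation that the corner recursion of Korepin
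\cite{Kor82} and Kuperberg \cite{Kup02} supplies one point too few for Lagrange
interpolation. They therefore derive a second family of recursive relations by
carrying the middle line across the lattice with the Yang--Baxter equation, and
double this family by an inversion symmetry. To reach (\ref{robbins}) they also
quote two theorems on the full symmetry of the unrestricted \cite{Str06} and the
half-turn \cite{RSHT} partition functions at a root of unity. The later,
determinant-free arguments of Aval \cite{Ava09} for half-turn models and of Aval
and Duchon \cite{AD10} for quarter-turn models of even order also interpolate in
the parameters of the central lines.

We show that the corner recursion is nearly sufficient. When it is used in all
the variables at once, homogeneity leaves only one constant undetermined. So it
is enough to know the partition function at a single point, and at a suitable
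point the middle line merely shifts the rows by one step. This replaces the
transport of the middle line and the inversion symmetry. The same reasoning
applies to the half-turn model, so that the two symmetry theorems become
consequences rather than ingredients.

In Section 2 we define the models and establish their standard properties. This
is the only place where the Yang--Baxter equation is used.

In Section 3 we prove the corner recursion and find the additional value.

In Section 4 we prove the factorization theorem of \cite{RSQT}, which is
equality (\ref{main}) below.

In Section 5 we identify the factors at the combinatorial point and obtain all
three cases of~(\ref{robbins}).

As in \cite{Kup02}, we write
\[
\bar x=x^{-1},\qquad \sigma(x)=x-\bar x,\qquad
\alpha(x)=\sigma(ax)\sigma(a\bar x),
\]
where $a$ is the overall parameter of the model. We also put
\[
\kappa=\sigma(a)\sigma(a^2),\qquad
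\varphi_w(t)=\sigma(a^2w\bar t\,)\,\sigma(a\bar wt),\qquad \one=(1,\ldots,1),
\]
so that $\varphi_1(1)=\kappa$. A Laurent polynomial has \emph{half-width at most
$d$ in $x^2$} if the only powers of $x$ in it are among
$x^{-2d},x^{-2d+2},\ldots,x^{2d}$. In particular, it is even in $x$.

\section{Square-ice models for rotation-invariant matrices}

Call a rectangular integer matrix $B$ a \emph{block} if all its partial sums
\[
r_{ij}=B_{i1}+\cdots+B_{ij},\qquad c_{ij}=B_{1j}+\cdots+B_{ij}
\]
are $0$ or $1$. The alternating-sign matrices are the square blocks with all row
and column sums equal to $1$. Attach a parameter $u_i$ to row $i$ and a
parameter $v_j$ to column $j$, and give the entry $B_{ij}$ the weight
\begin{equation}
\begin{cases}
\sigma(a^2)&\text{if } B_{ij}\ne0,\\
\sigma(a\bar u_iv_j)&\text{if } B_{ij}=0 \text{ and } r_{ij}=c_{ij},\\
\sigma(au_i\bar v_j)&\text{if } B_{ij}=0 \text{ and } r_{ij}\ne c_{ij}.
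\end{cases}
\label{weights}
\end{equation}
The weight of a block is the product of the weights of its entries. These are
the square-ice weights of \cite{RSQT}. To see this, draw the first row at the
bottom, and direct an edge right or down if it carries the partial sum $0$, and
left or up if it carries $1$.

The quarter-turn sends an alternating-sign matrix $A$ of order $n$ to the matrix
with the entries $A_{j,n+1-i}$. Let the parameters travel with their lines. A
zero with the partial sums $(r,c)$ becomes a zero with the partial sums
$(c,1-r)$, while its row and column parameters are interchanged. Hence every
entry keeps its weight.

Let $Z(l;\bm x,\bm y)$ be the total weight of the alternating-sign matrices of
order $l$ with $\bm u=\bm x$ and $\bm v=\bm y$. For the order $n=2m+1$ take
\[
\bm u=(x_1,\ldots,x_m,z,x_m,\ldots,x_1),\qquad
\bm v=(y_1,\ldots,y_m,z,y_m,\ldots,y_1).
\]
For each half-turn symmetric matrix multiply the weights of the noncentral
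entries, one from each orbit of the half-turn. The sum of these products is
$Z_\HT(2m+1;\bm x,\bm y,z)$. The same construction for the quarter-turn, with
$\bm y=\bm x$, gives $Z_\QT(2m+1;\bm x,z)$. These are the partition functions of
\cite{RSQT}, where $z$ is called $x_{m+1}$. We have
$Z(0)=Z_\HT(1)=Z_\QT(1)=1$.

It is useful to write the last two functions as traces, in the manner of
Baxter's corner transfer matrices \cite{Bax82}. Let
$\Omega(\bm u,\bm v)_{\bm r,\bm c}$ be the total weight of the blocks with row
sums $\bm r$ and column sums $\bm c$. For $\varepsilon=0,1$ define a square
matrix by
\[
C_\varepsilon(\bm x,\bm y,z)_{\bm r,\bm s}
=\Omega\bigl(\bm x,(\bm y,z)\bigr)_{\bm r,(\one-\bm s,\,\varepsilon)},
\qquad \bm r,\bm s\in\{0,1\}^m.
\]
Let $B^{(k)}$, $k\in\mathbb Z/4$, be the part $i\le m$, $j\le m+1$ of the matrix
obtained from $A$ by $k$ quarter-turns. These four rectangles tile $A$ without
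its center. For $n=5$, with the first row at the bottom, the tiling is
\[
\begin{matrix}
3&3&2&2&2\\ 3&3&2&2&2\\ 3&3&\ast&1&1\\ 0&0&0&1&1\\ 0&0&0&1&1
\end{matrix}
\]
Each noncentral line of $A$ consists of row $i\le m$ of some $B^{(k)}$ and
column $i$ of $B^{(k+1)}$, both read inward from the boundary. It is an
alternating-sign line precisely when the partial sums of both pieces are $0$ or
$1$ and their totals add up to $1$. Half-turn symmetry means that
$B^{(k+2)}=B^{(k)}$. The conditions on the two middle lines then say that the
last columns of $B^{(0)}$ and $B^{(1)}$ have partial sums $0$ or $1$ and a common
total $\varepsilon$, the central entry being $1-2\varepsilon$. Quarter-turn
symmetry means that also $B^{(1)}=B^{(0)}$. Therefore
\begin{equation}
\begin{aligned}
Z_\QT(2m+1;\bm x,z)&=\sum_{\varepsilon}\tr C_\varepsilon(\bm x,\bm x,z),\\
Z_\HT(2m+1;\bm x,\bm y,z)&=\sum_{\varepsilon}
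\tr\bigl[C_\varepsilon(\bm x,\bm y,z)\,C_\varepsilon(\bm y,\bm x,z)\bigr].
\end{aligned}
\label{traces}
\end{equation}

We now recall the usual proof of symmetry \cite{Bax82,Kup02}. On the space with
the basis $00$, $01$, $10$, $11$, let $R(t)$ fix $00$ and $11$ and act on $01$
and $10$ by the matrix
\[
\frac1{\sigma(a^2\bar t\,)}
\begin{pmatrix}\sigma(a^2)&\sigma(t)\\ \sigma(t)&\sigma(a^2)\end{pmatrix}.
\]
The matrix $R(t)$ is symmetric, commutes with the interchange
$0\leftrightarrow1$, and has the inverse $R(\bar t\,)$. Consider two consecutive
rows with parameters $u,u'$ and a column with parameter $v$, and fix the partial
sums of the column before and after these rows. Let $T(u,u')$ be the $4\times4$
matrix of weights which takes the pair of partial row sums before the column to
the pair after it. The Yang--Baxter equation states that\footnote{Put
$t=u\bar u'$, $b=\sigma(a\bar uv)$, $d=\sigma(au\bar v)$, and define $b',d'$ in
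the same way from $u'$. The nontrivial entries of the equation are the
identities $\sigma(a^2)d'+\sigma(t)b=\sigma(a^2\bar t\,)d$, \
$\sigma(a^2)b+\sigma(t)d'=\sigma(a^2\bar t\,)b'$ and
$b'd-bd'=\sigma(a^2)\sigma(t)$.}
\[
R(u\bar u')\,T(u,u')=T(u',u)\,R(u\bar u').
\]
Apply it column after column, noting that $R$ fixes the initial pair $00$. If
$\tau_i$ interchanges the components $i$ and $i+1$, and $R_i$ is $R$ acting on
these components, we get
\[
\Omega(\tau_i\bm u,\bm v)=R_i(u_i\bar u_{i+1})\,\Omega(\bm u,\bm v),\qquad
\Omega(\bm u,\tau_i\bm v)=\Omega(\bm u,\bm v)\,R_i(v_i\bar v_{i+1})^{-1}.
\]
The second equality follows from the first, because by (\ref{weights}) the
transpose of $\Omega(\bm u,\bm v)$ is $\Omega(\bar{\bm v},\bar{\bm u})$. Since
$R$ commutes with $0\leftrightarrow1$, the matrices $C_\varepsilon$ obey the same
two rules in $\bm x$ and $\bm y$. So the substitution $\bm x\to\tau_i\bm x$
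conjugates the matrices under the traces in (\ref{traces}). It also preserves
$Z(l;\bm x,\bm y)=\Omega(\bm x,\bm y)_{\one,\one}$, since $R$ fixes $11$. Thus
\emph{all three functions are symmetric in the $x_i$}. Moreover, \emph{$Z$ and
$Z_\HT$ are invariant under $\bm x\leftrightarrow\bm y$}, the former by a
quarter-turn of the matrices and the latter by (\ref{traces}).

Finally, all three functions are Laurent polynomials, homogeneous of degree zero
in the line parameters. The weights which depend on $x_1$ can all be read from
the first row, and this row has exactly one nonzero entry. In the quarter-turn
case with $m\ge1$ its two ends are equal, hence zero, and have the constant
weight $\sigma(a)$. Consequently each term of $Z(l)$, $Z_\HT(2m+1)$ and
$Z_\QT(2m+1)$ has exactly $l-1$, $2m$ and $2m-2$ factors depending on $x_1$,
respectively. By symmetry, the half-widths in each $x_i^2$ and $y_i^2$ are at
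most
\begin{equation}
l-1\ \text{ for } Z^2(l),\qquad m\ \text{ for } Z_\HT(2m+1),\qquad
m-1\ \text{ for } Z_\QT(2m+1).
\label{widths}
\end{equation}

\section{Corner recursion and one additional value}

Let $m\ge2$, $n=2m+1$, and put $x_1=aw$, $x_2=w$ in $Z_\QT(n)$. We know that
$A_{11}=0$. A zero at the position $(1,2)$ would have the weight $\sigma(1)=0$,
so only the matrices with
\[
A_{12}=A_{2n}=A_{n,n-1}=A_{n-1,1}=1
\]
contribute. A $-1$ in the second row could stand only in the second column. It
would require $A_{21}=1$, whereas the $1$ of the first column is in row $n-1>2$.
Hence the two outer frames of $A$ have no other nonzero entries. Inside them
stands an arbitrary quarter-turn symmetric alternating-sign matrix of order
$n-4$, with its own weights.

Let us collect the remaining weights in $B^{(0)}$. The $2\times2$ corner gives
$\kappa^2$. The first two entries of any further row or column, with parameter
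$t$, give $\sigma(ax_1\bar t\,)\sigma(a\bar x_2t)=\varphi_w(t)$. We arrive at the
corner recursion\footnote{This relation is also displayed in \cite{RSQT}, but is
not used in the proof there. In the preprint version the factor containing the
middle parameter is misprinted as a square.}
\begin{equation}
Z_\QT(2m+1;\bm x,z)\big|_{x_1=aw,\;x_2=w}
=\kappa^2\varphi_w(z)\prod_{k=3}^m\varphi_w^2(x_k)\;
Z_\QT(2m-3;x_3,\ldots,x_m,z).
\label{corner}
\end{equation}

For the additional value let $m\ge1$, and put $\bm x=\bm y=\one$ and $z=a$.
Consider a block counted by $C_\varepsilon(\one,\one,a)_{\bm r,\bm s}$. An entry
of its last column has the weight $\sigma(a^2)$ if its two partial sums are
equal, as they always are for a nonzero entry. Otherwise it has the weight
$\sigma(1)=0$. So only the blocks with $c_{i,m+1}=r_i$ for all $i$ contribute.
This means that the last column is
\[
r_1,\quad r_2-r_1,\quad\ldots,\quad r_m-r_{m-1},
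\]
and that $\varepsilon=r_m$. When this column is deleted, the row sums become
$0,r_1,\ldots,r_{m-1}$. The first row cannot contain a $-1$, so it now consists
of $m$ zeros, each of weight $\sigma(a)$. Delete it too. What remains is an
$(m-1)\times m$ block with the row sums $r_1,\ldots,r_{m-1}$ and the column sums
$\one-\bm s$. Each such block arises exactly once, since the deleted row and
column can always be restored. Thus
\[
C_\varepsilon(\one,\one,a)_{\bm r,\bm s}
=\kappa^m\,\delta_{\varepsilon,r_m}\,C_{1-s_m}(\one,\one,1)_{\bm r',\bm s'},
\]
where a prime removes the last component. In both traces (\ref{traces}) this
forces $r_m=s_m=\varepsilon$, and we obtain
\begin{align}
Z_\QT(2m+1;\one,a)&=\kappa^{m}\,Z_\QT(2m-1;\one,1),\label{shiftQT}\\
Z_\HT(2m+1;\one,\one,a)&=\kappa^{2m}\,Z_\HT(2m-1;\one,\one,1).\label{shiftHT}
\end{align}
Equality (\ref{shiftQT}) is the case of equal parameters in the middle-line
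recursion of \cite{RSQT}. It is the only case we need.

\section{Pfaffians and factorization of the partition function}

For variables $x_1,\ldots,x_N$ and $k=1,2$ put
\[
\Delta=\prod_{1\le i<j\le N}\frac{\alpha(\bar x_ix_j)}{\sigma(\bar x_ix_j)},
\qquad
M^{(k)}_{ij}=\frac{\sigma(\bar x_i^kx_j^k)}{\alpha(\bar x_ix_j)}.
\]
Kuperberg's functions \cite{Kup02} are $Z^{(k)}_\QT(l;\bm x)=\Delta\Pf M^{(k)}$
with $N=2l$. In \cite{RSQT} the function $\widetilde Z^{(2)}_\QT(l;\bm x)$ is
defined as $x_1\cdots x_{2l-1}$ times the coefficient of $x_{2l}^{2l-1}$ in
$Z^{(2)}_\QT(l;\bm x)$. As $x_{2l}\to\infty$, the factor of $\Delta$ with the
indices $i,2l$ behaves as $-\bar x_ix_{2l}$, and $M^{(2)}_{i,2l}\to-1$. Hence
\[
\widetilde Z^{(2)}_\QT(l;\bm x)=\Delta\,
\Pf\begin{pmatrix}M^{(2)}&\one^{\mathsf T}\\ -\one&0\end{pmatrix},
\qquad N=2l-1.
\]
We join these functions into one sequence $P_N(x_1,\ldots,x_N)$, with
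$P_0=P_1=1$, by setting
\[
P_{2l}=\kappa^l\,Z^{(1)}_\QT(l),\qquad
P_{2l+1}=(-1)^l\sigma^{2l}(a)\,\widetilde Z^{(2)}_\QT(l+1).
\]

Both $\Delta$ and the Pfaffian in $P_N$ change sign when two variables are
interchanged, and both are multiplied by $(-1)^{N-1}$ when a variable changes
sign. So $P_N$ is symmetric and is even in each variable. The product of the
Pfaffian and all the $\alpha(\bar x_ix_j)$, $i<j$, is a Laurent polynomial which
vanishes at $x_i=\pm x_j$. Hence $P_N$ is a Laurent polynomial in the $x_i$ and
$a$. It is homogeneous of degree zero in the $x_i$. When $x_i$ or $\bar x_i$
tends to infinity, the Pfaffian stays bounded and $\Delta$ grows as the
$(N-1)$-th power. Therefore $P_N$ has half-width at most
$\lfloor(N-1)/2\rfloor$ in $x_i^2$.

At $x_1=aw$, $x_2=w$ the factor $\alpha(\bar x_1x_2)$ of $\Delta$ vanishes, so
only the terms of the Pfaffian containing $M^{(k)}_{12}$ survive. They add up to
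$M^{(k)}_{12}$ times the Pfaffian in the other variables. The pair $x_1,x_2$
then contributes $\sigma(a^k)/\sigma(a)$, and each other variable $t$
contributes
\[
\frac{\alpha(\bar a\bar wt)\,\alpha(\bar wt)}
{\sigma(\bar a\bar wt)\,\sigma(\bar wt)}=-\varphi_w(t).
\]
With our normalization this gives, for both parities of $N$,
\begin{equation}
P_N(aw,w,x_3,\ldots,x_N)
=\kappa\prod_{i=3}^N\varphi_w(x_i)\;P_{N-2}(x_3,\ldots,x_N).
\label{recP}
\end{equation}
In particular,
\begin{equation}
P_N(\one,a)=\kappa^{N-1}P_{N-2}(\one).
\label{shiftP}
\end{equation}

In place of Lagrange interpolation we use the following instance of factor
exhaustion.

\medskip\noindent
\textbf{Lemma.} \emph{Let $a^4\ne1$, and let $\Gamma$ be a simple graph whose
vertices are variables $t_1,\ldots,t_p$, of valences $d_1,\ldots,d_p$. Let
$f(t_1,\ldots,t_p,z)$ be a Laurent polynomial, homogeneous of degree zero and of
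half-width at most $d_i$ in $t_i^2$. Suppose that $f$ vanishes at $t_i=at_j$ for
every ordered pair of adjacent vertices. Then $f$ is a constant multiple of the
product of $\alpha(\bar t_it_j)$ over the edges of $\Gamma$. In particular, if
$f(\one,a)=0$, then $f=0$.}

\medskip
Indeed, $f$ is even in $t_i$, so for each edge it vanishes at the four distinct
zeros $t_i=\pm a^{\pm1}t_j$ of $\alpha(\bar t_it_j)$. The factors belonging to
different edges are coprime, so their product divides $f$. This product contains
both $t_i^{2d_i}$ and $t_i^{-2d_i}$, and hence the quotient is independent of
every $t_i$. A function of $z$ alone which is homogeneous of degree zero is a
constant. The last assertion holds because $\alpha(1)=\sigma^2(a)\ne0$.

We can now prove the factorization theorem: \emph{for all $m\ge0$ and all values
of the parameters,}
\begin{equation}
Z_\QT(2m+1;\bm x,z)=P_m(\bm x)\,P_{m+1}(\bm x,z).
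\label{main}
\end{equation}
Both sides are Laurent polynomials in $a$, so we may assume that $a^4\ne1$. We
use induction on $m$. For $m=0$ both sides are $1$. Let $m\ge1$, and let $f$ be
their difference. It is symmetric in the $x_i$ and homogeneous of degree zero.
Its half-width in $x_i^2$ is at most $m-1$, by (\ref{widths}) and because
$\lfloor(m-1)/2\rfloor+\lfloor m/2\rfloor=m-1$. If $m\ge2$, then
(\ref{corner}), (\ref{recP}) and the case $m-2$ show that $f$ vanishes at
$x_1=ax_2$, and hence at $x_i=ax_j$ for all $i\ne j$. Finally, (\ref{shiftQT}),
(\ref{shiftP}) and the case $m-1$ give
\[
f(\one,a)=\kappa^m\bigl[Z_\QT(2m-1;\one,1)-P_m(\one)P_{m-1}(\one)\bigr]=0.
\]
The lemma, applied to the complete graph on $x_1,\ldots,x_m$, yields $f=0$.

Written out for $m=2l$ and $m=2l-1$, equality (\ref{main}) becomes the two
formulas of \cite{RSQT}:
\begin{align*}
Z_\QT(4l+1;\bm x,z)&=(-1)^l\sigma^{3l}(a)\sigma^l(a^2)\,
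Z^{(1)}_\QT(l;\bm x)\,\widetilde Z^{(2)}_\QT(l+1;\bm x,z),\\
Z_\QT(4l-1;\bm x,z)&=(-1)^{l+1}\sigma^{3l-2}(a)\sigma^l(a^2)\,
Z^{(1)}_\QT(l;\bm x,z)\,\widetilde Z^{(2)}_\QT(l;\bm x).
\end{align*}

\section{Combinatorial point and Robbins's formulas}

From now on $a=\exp(\rmi\pi/3)$. Then $a^2=-\bar a$, so that
$\sigma(a^2t)=\sigma(a\bar t\,)$ and
\[
\kappa=\sigma^2(a^2),\qquad \varphi_w(t)=\sigma^2(a\bar wt).
\]

Put $x_1=aw$, $y_1=w$ in $Z(l)$ or in $Z_\HT(2l+1)$, where $l\ge1$. A zero at
the position $(1,1)$ would have the weight $0$. So $A_{11}=1$, and the other
entries of the first row and the first column vanish. Such a zero, lying on a
transverse line with parameter $t$, has the weight $\sigma(a^2w\bar t\,)$ in the
first row and $\sigma(a\bar wt)$ in the first column. These two weights are now
equal, and their square is $\varphi_w(t)$.

In $Z(l)$ we delete the first row and column. This removes one factor
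$\sigma(a^2)$, and one factor $\sigma(a\bar wt)$ for each remaining parameter
$t$. In $Z_\HT(2l+1)$ we delete the whole outer frame. Its two orbits of corners
give $\sigma^2(a^2)$. Its other orbits are represented by the inner entries of
the first row and the first column, which meet each remaining parameter,
including $z$, twice. Thus at $x_1=aw$, $y_1=w$ both $Z^2$ and $Z_\HT$ satisfy
recursion (\ref{recP}). We claim that
\begin{equation}
P_{2l}(\bm x,\bm y)=Z^2(l;\bm x,\bm y),\qquad
P_{2l+1}(\bm x,\bm y,z)=Z_\HT(2l+1;\bm x,\bm y,z).
\label{factors}
\end{equation}

For $l=0$ all four functions are $1$. Let $l\ge1$, and let $f$ be the difference
of the two sides of either equality. By induction $f$ vanishes at $x_1=ay_1$. By
the symmetries of Section 2 it vanishes whenever $x_i=ay_j$ or $y_j=ax_i$. Its
half-width in each $x_i^2$ and $y_j^2$ is at most $l$. The lemma, applied to the
complete bipartite graph on the $x_i$ and the $y_j$, shows that $f$ is a
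constant multiple of $\prod_{i,j}\alpha(\bar x_iy_j)$. For the first equality
the constant is zero because the half-width of $f$ is in fact at most $l-1$. For
the second it is zero because $f(\one,\one,a)=0$ by (\ref{shiftHT}),
(\ref{shiftP}) and the induction hypothesis. This proves (\ref{factors}).

The first equality in (\ref{factors}) is due to Okada \cite{Oka06}, and the
second to Razumov and Stroganov \cite{RSQT}. They show that $Z^2$ and $Z_\HT$
are symmetric in all their variables, which in \cite{RSQT} was taken from
\cite{Str06} and \cite{RSHT}. So the variables may be distributed among the
lines in any way, and (\ref{main}) takes the form
\begin{align}
Z_\QT(4l+1;\bm x,z)&=Z^2(l;\bm x)\,Z_\HT(2l+1;\bm x,z),\label{plus}\\
Z_\QT(4l-1;\bm x,z)&=Z^2(l;\bm x,z)\,Z_\HT(2l-1;\bm x).\label{minus}
\end{align}
At $\bm x=\one$, $z=1$ every weight (\ref{weights}) is $\rmi\sqrt3$. Each term
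on either side is a product of $4l^2+2l$ weights in (\ref{plus}), and of
$4l^2-2l$ weights in (\ref{minus}). Cancelling them, we obtain
\[
A_\QT(4l+1)=A^2(l)A_\HT(2l+1),\qquad A_\QT(4l-1)=A^2(l)A_\HT(2l-1).
\]

Kuperberg's even case follows as well. Put $\bm x=\one$ in (\ref{plus}) and
compare the coefficients of $z^{2l}$. On each side they come from the matrices
whose middle lines vanish apart from a central $1$. Deleting these lines gives
the quarter-turn symmetric matrices of order $4l$ on the left, and the half-turn
symmetric matrices of order $2l$ on the right. A block with the row sums $\bm r$
and the column sums $(\one-\bm s,0)$ has $\sum_i(r_i+s_i)=m$. By (\ref{traces}),
on each side exactly $l$ of the $2l$ weights depending on $z$ are therefore
$\sigma(a\bar z)$, and the others are $\sigma(az)$. The remaining $4l^2$ weights
are $\rmi\sqrt3$. Hence $A_\QT(4l)=A^2(l)A_\HT(2l)$, and (\ref{robbins}) holds
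in all three cases.

\begin{thebibliography}{99}

\bibitem{MRR83}
W.~H.~Mills, D.~P.~Robbins and H.~Rumsey, Jr.,
\emph{Alternating sign matrices and descending plane partitions},
J. Combin. Theory Ser. A \textbf{34} (1983) 340--359.

\bibitem{Zei96}
D.~Zeilberger,
\emph{Proof of the alternating sign matrix conjecture},
Electron. J. Combin. \textbf{3}(2) (1996) R13.

\bibitem{Kup96}
G.~Kuperberg,
\emph{Another proof of the alternating-sign matrix conjecture},
Internat. Math. Res. Notices (1996) 139--150; arXiv:math/9712207.

\bibitem{Rob00}
D.~P.~Robbins,
\emph{Symmetry classes of alternating sign matrices},
arXiv:math/0008045.

\bibitem{Kup02}
G.~Kuperberg,
\emph{Symmetry classes of alternating-sign matrices under one roof},
Ann. of Math. \textbf{156} (2002) 835--866; arXiv:math/0008184.

\bibitem{RSQT}
A.~V.~Razumov and Yu.~G.~Stroganov,
\emph{Enumeration of quarter-turn-symmetric alternating-sign matrices of odd
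order},
Theoret. and Math. Phys. \textbf{149} (2006) 1639--1650;
arXiv:math-ph/0507003.

\bibitem{Kor82}
V.~E.~Korepin,
\emph{Calculation of norms of Bethe wave functions},
Comm. Math. Phys. \textbf{86} (1982) 391--418.

\bibitem{Str06}
Yu.~G.~Stroganov,
\emph{Izergin--Korepin determinant at a third root of unity},
Theoret. and Math. Phys. \textbf{146} (2006) 53--62.

\bibitem{RSHT}
A.~V.~Razumov and Yu.~G.~Stroganov,
\emph{Enumerations of half-turn-symmetric alternating-sign matrices of odd
order},
Theoret. and Math. Phys. \textbf{148} (2006) 1174--1198;
arXiv:math-ph/0504022.

\bibitem{Ava09}
J.-C.~Aval,
\emph{On the symmetry of the partition function of some square ice models},
arXiv:0903.0777.

\bibitem{AD10}
J.-C.~Aval and P.~Duchon,
\emph{Enumeration of alternating sign matrices of even size (quasi-)invariant
under a quarter-turn rotation},
Electron. J. Combin. \textbf{17} (2010) R51; arXiv:0910.3047.

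\bibitem{Bax82}
R.~J.~Baxter,
\emph{Exactly Solved Models in Statistical Mechanics},
Academic Press, London, 1982.

\bibitem{Oka06}
S.~Okada,
\emph{Enumeration of symmetry classes of alternating sign matrices and
characters of classical groups},
J. Algebraic Combin. \textbf{23} (2006) 43--69.

\end{thebibliography}

\end{document}
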